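\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Har}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{\hfill$\lrcorner$}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Limits of Core Stability under Matching Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections in which the candidates are the edges of a graph and the selected edges must form a matching. An outcome is in the $(\delta,\alpha)$-core if no group of voters can improve on it, in proportion to its size, by a factor of $1+\delta$ and a further $\alpha$ units of utility. Fain, Munagala and Shah (EC 2018) proved that the $(0,2)$-core is nonempty under matroid constraints, and asked whether the $(0,1)$-core is nonempty under matching constraints. We show that the $(0,\alpha)$-core can be empty for every constant $\alpha$, even in simple bipartite graphs. For graphs with parallel edges we determine the whole trade-off: the optimal additive error is $\Theta(1/\delta)$, and for $\delta=0$ it is $\Theta(\sqrt{k})$, where $k$ is the size of a largest matching. These lower bounds hold for approval ballots, and a variant of Proportional Approval Voting (PAV) attains them. In contrast, if a group may only propose edges that all its members approve, then an additive error of six always suffices.
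\end{abstract}

\section{Introduction}

We consider voters who must jointly choose a matching in a graph. For example, the members of a community may have to decide which events to hold, where each event needs a particular host and a particular date. They may also be electing a committee that can contain at most one person from each region and at most one person from each profession. In both cases a selected edge is a public good, which many voters enjoy at the same time.

We would like the outcome to be fair to every group of voters. The \emph{core} asks that no group forming a $\theta$ fraction of the electorate can point to a feasible outcome that it prefers even after its utilities have been multiplied by $\theta$. With indivisible candidates this is too much to ask, and there are three natural ways to ask for less:
\begin{enumerate}
\item One can ignore improvements of up to $\alpha$ units, where a unit is the value of a single candidate. This is the mildest relaxation, since it only excuses rounding errors.
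\item One can additionally ignore improvements by a factor of up to $1+\delta$. This gives the $(\delta,\alpha)$-core of Fain, Munagala and Shah~\cite{FMS}.
\item One can protect only cohesive groups, whose members agree on the candidates they propose.
\end{enumerate}

Fain et al.~\cite{FMS} proved that the first relaxation, with $\alpha=2$, suffices for matroid constraints. For matchings they needed the second one, and obtained the $(\delta,8+6/\delta)$-core. Their lower bounds exclude only $\alpha<1$, and they left open whether the $(0,1)$-core is always nonempty under matching constraints~\cite[Section~6]{FMS}. As far as we know, no lower bound growing with $1/\delta$, or with the size of the election, has been found since.

Our main result is that no additive constant suffices. The $(\delta,\alpha)$-core can be empty for $\alpha=\Omega(1/\delta)$, already for approval ballots and bipartite graphs with parallel edges (Theorem~\ref{thm:main}). For every $\alpha$ the $(0,\alpha)$-core can also be empty in a simple bipartite graph (Theorem~\ref{thm:simple}). Thus a constant additive error, which is achievable under any one matroid, is not achievable under two partition matroids. We also give a rule that meets our lower bound up to a constant factor (Theorem~\ref{thm:pav}). Finally, we show that the third relaxation restores a constant error (Theorem~\ref{thm:cohesive}).

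Our upper bound uses an idea of Masa\v{r}\'ik, Pierczy\'nski and Skowron~\cite{MPS}: proportionality is governed by how candidates can be exchanged between feasible sets. If they can be exchanged one at a time, then summing the changes of the PAV score over all exchanges shows that PAV is proportional. If two feasible sets admit no such exchange, then PAV fails in an election where two groups of voters support these two sets. We make the first direction quantitative. Our lower bound resembles the second, but combines many two-group conflicts, so that the election defeats every rule rather than one particular rule.

\subsubsection*{Related Work}

The closest work is that of Fain et al.~\cite{FMS}. The order $O(1/\delta)$ of the upper bound and the use of short alternating paths are theirs, and Theorem~\ref{thm:pav} only improves the constants. Other notions of proportionality under constraints are studied in~\cite{MPS,MMS,Sko26a}. In those notions a group must leave room for the remaining voters, instead of having its utilities scaled. For the core in which a group receives a share of a single budget, Becker, Greger and Peters~\cite{BGP} recently proved nonemptiness in approval-based committee elections. Skowron~\cite{Sko26b} extended this, up to one unit, to participatory budgeting with additive utilities. These results do not cover matchings.

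Theorem~\ref{thm:cohesive} is related to the problem of fair representation by matchings~\cite{ABC,Alon}. It rests on a rounding lemma whose error does not depend on the number of represented classes. We are not aware of an earlier statement of this lemma, and we credit its ingredients in Section~\ref{sec:cohesive}.

\section{The Model}

We write $[t]=\{1,\ldots,t\}$ and $(x)_+=\max(x,0)$, and we denote the indicator vector of a set $Q$ by $\one_Q$.

An election consists of a finite set $C$ of \emph{candidates}, a set $N=[n]$ of \emph{voters}, a family $\F\subseteq 2^C$ of \emph{feasible outcomes}, and a \emph{utility} $u_i(c)\in[0,1]$ for each voter $i$ and candidate $c$. Utilities are additive, that is, $u_i(W)=\sum_{c\in W}u_i(c)$. If all the values $u_i(c)$ are $0$ or $1$, we speak of \emph{approval utilities}, and we say that $i$ approves $c$ when $u_i(c)=1$. Fain et al.~\cite{FMS} normalise the utilities so that $\max_c u_i(c)=1$ for each voter. All the elections that we construct have this property.

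\subsection*{Feasibility Constraints}

\begin{description}
\item[Matching constraints.] The candidates are the edges of a loopless graph, and $\F$ consists of all its matchings. Two candidates may need the same pair of resources, so we allow parallel edges unless we say that the graph is \emph{simple}.
\item[Matroid constraints.] The family $\F$ is nonempty, closed under taking subsets, and has the \emph{exchange property}: whenever $X,Y\in\F$ and $|X|<|Y|$, some element of $Y\setminus X$ can be added to $X$ without losing feasibility.
\end{description}

Matchings lack the exchange property. Indeed, take a cycle of length $2L\ge4$. Let $Y$ be one of its perfect matchings, and let $X$ be the other one with an edge removed. Then $|X|<|Y|$, but no edge of $Y$ can be added to $X$.

\section{Definition of Proportionality}

In this section we recall the definition of the approximate core, illustrate it, and state our main results.

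\begin{definition}[Approximate core~\cite{FMS}]\label{def:core}
Let $\delta,\alpha\ge0$. A nonempty group $S\subseteq N$ \emph{blocks} an outcome $W\in\F$ if there is $T\in\F$ such that
\begin{align*}
\frac{|S|}{n}\cdot u_i(T)\ge(1+\delta)\,u_i(W)+\alpha\qquad\text{for each } i\in S,
\end{align*}
and at least one of these inequalities is strict. The \emph{$(\delta,\alpha)$-core} is the set of feasible outcomes that no group blocks.\fin
\end{definition}

The $(\delta,\alpha)$-core can only grow as $\delta$ and $\alpha$ increase. A standard configuration from the theory of rainbow matchings (see~\cite{BGS}) already shows that $\alpha=1$ is not enough in non-bipartite graphs.

\begin{example}\label{ex:k4}
Take two disjoint copies of $K_4$ and three voters. Voter $r$ approves the $r$-th perfect matching in both copies. Each matching of $K_4$ lies within one of its three perfect matchings, so in every outcome some voter has utility $0$. She can propose four approved edges, and so she blocks for each $\alpha<4/3$.\fin
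\end{example}

The next example explains why one might still expect a small constant to suffice.

\begin{example}\label{ex:cycle}
Take a cycle of length $2L$ and two equally large groups, each approving one of its perfect matchings. Each group can claim $L/2$ edges, whereas a perfect matching gives one of them nothing. However, we can \emph{break} the cycle: we follow the first matching along one arc and the second matching along the rest. This sacrifices a single edge, and each group gets at least $L/2-1$.\fin
\end{example}

We will show that such sacrifices can be forced to accumulate.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ such that for all $\alpha\ge1$ and $0\le\delta\le\gamma/\alpha$ some election with approval utilities and matching constraints in a bipartite graph has an empty $(\delta,\alpha)$-core.
\end{theorem}

\begin{theorem}\label{thm:simple}
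For each $\alpha\ge1$ there exist $\delta>0$ and an election with matching constraints in a simple bipartite graph whose $(\delta,\alpha)$-core, and hence also $(0,\alpha)$-core, is empty.
\end{theorem}

Both theorems are proved in Section~\ref{sec:lower}. Before that, we present the two positive results.

\section{Proportional Approval Voting}\label{sec:pav}

In this section we adapt the exchange argument of~\cite{MPS} to matchings. Since edges will be exchanged in blocks, we measure utility in larger units. As in the work of Lu et al.~\cite{Lu}, we extend the harmonic numbers to real arguments $x>-1$ by
\begin{align*}
\Har(x)=\sum_{j\ge1}\left(\frac1j-\frac1{j+x}\right).
\end{align*}
This function is increasing and concave, and it satisfies $\Har(x+1)-\Har(x)=1/(x+1)$.

\begin{definition}[Scaled PAV]
For $w\ge1$, the rule $\mathrm{PAV}_w$ selects a feasible outcome $W$ that maximises the score $\sum_{i\in N}\Har(u_i(W)/w)$.\fin
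\end{definition}

\begin{theorem}\label{thm:pav}
Let $\ell\ge1$ be an integer. Under matching constraints, each outcome of $\mathrm{PAV}_{\ell+1}$ is in the $\bigl(1/\ell,\,(\ell+1)^2/\ell\bigr)$-core. In particular, the $(\delta,4+1/\delta)$-core is nonempty for each $\delta\in(0,1]$.
\end{theorem}
\begin{proof}
We use the convention that $0/0=0$. First, for $a,b\in[0,1]$ and $x\ge a$ we have
\begin{align}\label{eq:swap}
\Har(x-a+b)-\Har(x)\ge\frac{b}{x+1}-\frac ax.
\end{align}
Indeed, if $b\ge a$, then by concavity on $[x,x+1]$ the left-hand side is at least $(b-a)/(x+1)$. If $b<a$, then $x>0$, and by concavity on $[x-1,x]$ it is at least $(b-a)/x$.

Let $w=\ell+1$, let $W$ be an outcome of $\mathrm{PAV}_w$, and let $T$ be any matching. The symmetric difference of $W$ and $T$ consists of alternating paths and cycles. Consider a component whose edges from $T$ are $e_1,\ldots,e_s$, in this order, with $s\ge1$. We form the following \emph{blocks}.
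\begin{enumerate}
\item If $s\le\ell$, we take $\ell$ copies of $\{e_1,\ldots,e_s\}$.
\item If $s>\ell$ and the component is a cycle, we take all $s$ cyclic intervals of $\ell$ of these edges.
\item If $s>\ell$ and the component is a path, we take the sets $\{e_r\colon r\in[s],\ j\le r<j+\ell\}$ for $j=2-\ell,\ldots,s$.
\end{enumerate}
Each edge of $T\setminus W$ lies in exactly $\ell$ blocks. For a block $A$, let $R_A$ be the set of edges of $W$ that touch $A$. Then $R_A\subseteq W\setminus T$, $|R_A|\le\ell+1$, and $(W\setminus R_A)\cup A$ is a matching. An edge of $W\setminus T$ touches at most two edges of $T$, and these are consecutive. Hence it lies in $R_A$ for at most $\ell+1$ blocks.

None of these exchanges increases the score. We apply \eqref{eq:swap} with $x=u_i(W)/w$, $a=u_i(R_A)/w$ and $b=u_i(A)/w$, and we sum over all blocks and voters:
\begin{align*}
0\ge\sum_{i\in N}\left(\frac{\ell\,u_i(T\setminus W)}{u_i(W)+w}-\frac{(\ell+1)\,u_i(W\setminus T)}{u_i(W)}\right)\ge\sum_{i\in N}\left(\frac{\ell\,u_i(T)}{u_i(W)+w}-(\ell+1)\right).
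\end{align*}
The second inequality holds since adding $u_i(W\cap T)$ to the utilities in both numerators cannot increase the difference. Thus
\begin{align*}
\sum_{i\in N}\frac{u_i(T)}{u_i(W)+w}\le\left(1+\frac1\ell\right)n.
\end{align*}
If a group $S$ blocked $W$ by means of $T$, then each of its members would contribute at least $(1+1/\ell)\,n/|S|$ to this sum, and one member would contribute more. This is a contradiction. The last statement follows by taking $\ell=\lceil1/\delta\rceil$.
\end{proof}

\begin{corollary}
Under matching constraints, the optimal $\alpha$ for which the $(\delta,\alpha)$-core is always nonempty is $\Theta(1/\delta)$ as $\delta\to0$. For $\delta=0$ and graphs whose matchings have at most $k$ edges, the optimal $\alpha$ is $\Theta(\sqrt k)$ as $k\to\infty$.
\end{corollary}
\begin{proof}
The first part combines Theorems~\ref{thm:main} and~\ref{thm:pav}. For the second part, take $\ell=\lceil\sqrt k\rceil$ in Theorem~\ref{thm:pav}. As $u_i(W)/\ell\le\sqrt k$, the outcome is in the $(0,2\sqrt k+4)$-core. Conversely, in the election constructed for Theorem~\ref{thm:main} all matchings have $O(\alpha^2)$ edges.
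\end{proof}

\section{Cohesive Groups}\label{sec:cohesive}

In this section we assume approval utilities, and we show that a large error arises only when the members of a group disagree about the edges they propose. For a nonempty group $S$, let $\nu(S)$ be the size of a largest matching whose edges are approved by all voters from $S$. The following guarantee is in the spirit of extended justified representation~\cite{JR}.

\begin{theorem}\label{thm:cohesive}
Each election with approval utilities and matching constraints has a feasible outcome $W$ such that every nonempty group $S$ contains a voter $i$ with
\begin{align*}
u_i(W)\ge\frac{|S|}{n}\cdot\nu(S)-6.
\end{align*}
\end{theorem}

By Example~\ref{ex:k4}, the constant cannot be lower than $4/3$. The proof uses the following known result.

\begin{theorem}[Aharoni et al.~\cite{ABC}; Alishahi and Meunier~\cite{AM}]\label{thm:path}
If the vertices of a path are partitioned into sets $V_1,\ldots,V_z$, then there is an independent set $I$ with $|I\cap V_r|\ge|V_r|/2-1$ for each $r\in[z]$.
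\end{theorem}

We combine it with two familiar techniques: rounding one binary digit at a time~\cite{LSV}, and merging matchings in pairs~\cite{GRSZ}. For a vector $x$ indexed by edges we write $x(D)=\sum_{e\in D}x_e$.

\begin{lemma}\label{lem:round}
Let the edges of a graph $G$ be partitioned into colour classes $C_1,\ldots,C_z$, and let $x$ be a convex combination of indicator vectors of matchings. Then there is a matching $M$ with $|M\cap C_r|\ge x(C_r)-6$ for each $r\in[z]$.
\end{lemma}
\begin{proof}
We proceed in three steps, with errors $2$, $3$ and $6$.

First, assume that $G$ is a disjoint union of paths, and let $x$ be any vector with entries in $[0,1]$ such that $x_e+x_{e'}\le1$ for adjacent edges. We round $x$ down to multiples of $2^{-K}$, and we perform the following operation for $j=K,\ldots,1$. Call an edge \emph{odd} if its value is an odd multiple of $2^{-j}$. List the odd edges path by path, so that adjacent ones are consecutive, and apply Theorem~\ref{thm:path} to this list, partitioned by colour. Increase the values of the chosen edges by $2^{-j}$, and decrease the values of the other odd edges by $2^{-j}$.

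The values stay in $[0,1]$ and become multiples of $2^{1-j}$. Suppose that $e$ was increased and $e'$ is adjacent to $e$. If $e'$ was odd, it was decreased. Otherwise $x_e+x_{e'}$ was an odd multiple of $2^{-j}$, so it was at most $1-2^{-j}$. In both cases the constraint $x_e+x_{e'}\le1$ is preserved. Each sum $x(C_r)$ drops by at most $2^{1-j}$. We end with a matching, and each colour has lost at most $2$, apart from the initial rounding. There are finitely many matchings, so letting $K\to\infty$ gives the claim with error $2$.

Second, let $G$ be arbitrary and let $x=(\one_{M'}+\one_{M''})/2$ for two matchings $M'$ and $M''$. We keep only the edges of $M'\cup M''$, which form paths and even cycles. On each cycle $\Gamma$ we put a value $\theta_\Gamma\in[0,1]$ on the edges of $M'$, and $1-\theta_\Gamma$ on the edges of $M''$. The vectors $\theta$ that preserve all sums $x(C_r)$ form a nonempty polytope, and we choose one of its vertices. The vectors
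\begin{align*}
\bigl(|\Gamma\cap M'\cap C_r|-|\Gamma\cap M''\cap C_r|\bigr)_{r\in[z]}\qquad\text{for the cycles with }0<\theta_\Gamma<1
\end{align*}
are then linearly independent. A nonzero term of a nonzero maximal minor assigns distinct colours to these cycles, each colour occurring on its cycle. From each such cycle we delete one edge of the assigned colour. From the other cycles we delete the edges of value $0$. Each colour loses at most $1$, and only paths remain. The first step now gives the claim with error $3$.

Third, let $x$ be the average of $2^K$ matchings. Whenever we have $2^j$ matchings with $j\ge1$, we pair them up and place the pairs in $2^{j-1}$ disjoint, identically coloured copies of $G$. We apply the second step \emph{once}, to the union of these copies. This yields $2^{j-1}$ matchings of $G$, and for each colour the average number of edges per matching drops by at most $3/2^{j-1}$. When one matching remains, the total drop is below $6$. An arbitrary $x$ is a limit of such averages, and again there are finitely many matchings.
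\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohesive}]
We partition the voters greedily, as in the existence proofs of~\cite{PPS,MPS}. In round $r$ we choose a nonempty group $S_r$ of the remaining voters that maximises $|S_r|\cdot\nu(S_r)$, and we remove it. Let $T_r$ be a matching of $\nu(S_r)$ edges approved by all voters from $S_r$.

Form a graph on the original vertices that contains a separate copy of the edges of each $T_r$, in colour $r$. We apply Lemma~\ref{lem:round} to $x=\sum_r\frac{|S_r|}{n}\one_{T_r}$. The resulting matching uses at most one copy of each original edge, so it defines a feasible outcome $W$. Each voter $i\in S_r$ has $u_i(W)\ge\frac{|S_r|}{n}\nu(S_r)-6$.

Given a group $S$, consider the first round $r$ with $S_r\cap S\ne\emptyset$. The group $S$ was available in that round, so $|S_r|\cdot\nu(S_r)\ge|S|\cdot\nu(S)$. Any voter from $S_r\cap S$ is as required.
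\end{proof}

\section{Elections with an Empty Approximate Core}\label{sec:lower}

We now prove Theorems~\ref{thm:main} and~\ref{thm:simple}. Let us first describe the construction informally.

We take $t$ copies of the cycle from Example~\ref{ex:cycle}, with $L=t$, contested by two camps of voters. Each voter regards a fifth of the cycles as her \emph{home} cycles. Every edge comes in many parallel versions. The standard version is approved by those voters of its camp who are at home there. The other versions redirect the approvals within the camp, but serving voters away from home wastes a fraction $\kappa$ of the redirected utility, where $\kappa$ is a small multiple of $1/\sqrt t$.

An outcome has three options. It can break many cycles, which costs the average voter $\Omega(t)$. It can give most cycles wholly to one camp or the other, and use the standard edges. Then the utilities within a camp fluctuate by about $L\sqrt t$, and the unlucky half of the camp blocks. Finally, it can correct these fluctuations by redirecting approvals, which wastes about $\kappa L\sqrt t=\Omega(t)$ per voter. In the first and third case almost a whole camp blocks. The formal proof handles all mixtures of the three options at once. We make no attempt to optimise the constants.

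\subsection{Ring Elections}

We describe a family of elections that covers both theorems. Its parameters are positive integers $t,h,L,\mu$, where $t$ is divisible by $5$, $h$ is odd, $\mu$ is even, and $L\ge ht$. We set
\begin{align*}
\kappa=\frac{10^{-5}}{\sqrt{hL}}\qquad\text{and}\qquad U=\frac{thL}{10}.
\end{align*}
The value $U$ plays the role of the fair share of a voter. Since $ht\le L$, we have
\begin{align}\label{eq:param}
\kappa^2U=10^{-11}\,t\qquad\text{and}\qquad\kappa U\le10^{-6}L\sqrt t.
\end{align}

\paragraph{The graph.} The graph consists of $t$ disjoint \emph{rings}. A ring has $2L$ sets of $h$ vertices each, arranged cyclically. Edges join only consecutive sets, so the graph is bipartite. The edges between two consecutive sets form a \emph{layer}. The layers belong alternately to the first and to the second camp, so each camp has $L$ layers in each ring.

\begin{description}
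\item[Property A:] A matching has at most $hL$ edges in a ring. If it has exactly $hL$, then the number $p$ of these edges that belong to a given camp satisfies $|p-hL/2|\ge L/2$.
\end{description}
Indeed, a perfect matching of a ring has $h$ edges in total in any two consecutive layers. Hence it has equally many edges in all layers of one camp. So $p$ is a multiple of $L$, while $h$ is odd.

\paragraph{The voters.} For each set $J\subseteq[t]$ of size $t/5$, each of the two camps has $\mu$ voters whose set of \emph{home rings} is $J$. We put $a_j(i)=1$ if ring $j$ is a home ring of voter $i$, and $a_j(i)=0$ otherwise. When a camp $\Omega$ is fixed, $\E$ denotes the average over $i\in\Omega$, and we treat vectors indexed by $\Omega$ as functions. Note that $\E a_j=1/5$ and $\sum_ja_j=t/5$.

\paragraph{The utilities.} We call a vector $x\in[0,1]^\Omega$ \emph{admissible} for ring $j$ if
\begin{align}\label{eq:adm}
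\E x+\kappa\,\E\bigl[x(1-a_j)\bigr]\le\frac15.
\end{align}
For instance, $a_j$ is admissible for ring $j$.

\begin{definition}[Ring election]\label{def:ring}
An election with the graph and the voters described above is a \emph{ring election} if the following conditions hold for each camp $\Omega$.
\begin{description}
\item[(R1)] Each edge in a layer of $\Omega$ in ring $j$ gives utility $0$ to the other camp, and gives $\Omega$ a utility vector admissible for ring $j$.
\item[(R2)] If $x_j$ is admissible for ring $j$ for each $j\in[t]$, then there is a matching $T$ such that $u_i(T)\ge hL\sum_jx_j(i)-2$ for each $i\in\Omega$.\fin
\end{description}
\end{definition}

\subsection{Every Outcome of a Ring Election is Blocked}

We need two lemmas. The first says that a camp can redistribute its utility at a cost proportional to the redistributed amount.

\begin{lemma}\label{lem:transfer}
Let $g\colon\Omega\to[0,5]$ satisfy $\E g+8\kappa\,\E|g-1|\le1$. Then there are vectors $x_1,\ldots,x_t$, admissible for the respective rings, with $\sum_jx_j=tg/5$.
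\end{lemma}
\begin{proof}
Let $D=\E|g-1|$. It suffices to find functions $y_j\colon\Omega\to[0,5]$ such that
\begin{align}\label{eq:goal}
\sum_jy_j=tg,\qquad\E y_j=\E g,\qquad\E\bigl[y_j(1-a_j)\bigr]\le8D,
\end{align}
since then we can take $x_j=y_j/5$. If $D\ge1/2$, then $y_j=g$ works, as $\E g\le1+D\le3D$.

Assume that $D<1/2$, and let $\beta=(1-|g-1|)_+$. Then $0\le\beta\le\min(1,g)$ and $\E\beta\ge1-D$. Consequently, $1-5D\le\E[5a_j\beta]\le1$. We define
\begin{align*}
m_j=\frac{\E[5a_j\beta]}{\E\beta}\qquad\text{and}\qquad y_j=g+(1-2D)\,\beta\,(5a_j-m_j).
\end{align*}
The first equality in \eqref{eq:goal} holds because $\sum_j5a_j=\sum_jm_j=t$. The second holds by the choice of $m_j$.

Next, we check the range of $y_j$. From $1-5D\le m_j\le1/(1-D)$ we get
\begin{align*}
(1-2D)\,m_j\le1\qquad\text{and}\qquad(1-2D)(5-m_j)\le(1-2D)(4+5D)\le4.
\end{align*}
Hence $0\le g-\beta\le y_j\le g+4\beta$. Where $\beta=0$, the upper bound equals $g\le5$. Where $\beta>0$, we have $g\le2-\beta$, and so $g+4\beta\le5$.

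Finally, where $a_j=0$ the function $y_j$ equals $g-(1-2D)\beta m_j$, and this expression is nonnegative on all of $\Omega$. Therefore
\begin{align*}
\E\bigl[y_j(1-a_j)\bigr]\le\E g-(1-2D)\,\E[5a_j\beta]\le1+D-(1-2D)(1-5D)\le8D.
\end{align*}
This establishes \eqref{eq:goal}.
\end{proof}

The second lemma is a standard fourth-moment estimate.

\begin{lemma}\label{lem:spread}
Let $d\in\mathbb{R}^t$ satisfy $\sum_jd_j=0$, and let $Z=\sum_jd_ja_j$. Then $\E Z=0$ and $\E|Z|\ge\|d\|_2/10$.
\end{lemma}
\begin{proof}
For a uniformly random voter, $Z$ is the sum of $t/5$ entries of $d$ sampled without replacement. Thus $\E Z=0$ and
\begin{align*}
\E Z^2=\frac t5\cdot\frac{\|d\|_2^2}{t}\cdot\frac{t-t/5}{t-1}\ge\frac4{25}\|d\|_2^2.
\end{align*}
Hoeffding~\cite[Theorem~4]{Hoe} proved that the expectation of a continuous convex function of such a sum is at most its expectation under sampling with replacement. Hence
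\begin{align*}
\E Z^4\le\frac15\sum_jd_j^4+\frac3{25}\|d\|_2^4\le\frac8{25}\|d\|_2^4.
\end{align*}
For $d\ne0$, H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\|d\|_2/10$.
\end{proof}

\begin{proposition}\label{prop:empty}
If $\delta\le10^{-10}/(hL)$ and $\alpha+2\le10^{-11}t$, then the $(\delta,\alpha)$-core of a ring election is empty.
\end{proposition}
\begin{proof}
The assumptions say that $\delta\le\kappa^2$ and $\alpha+2\le\kappa^2U$. Suppose that a matching $W$ is in the $(\delta,\alpha)$-core. For each voter $i$ we write
\begin{align*}
u(i)=u_i(W)\qquad\text{and}\qquad f(i)=\frac{(1+\delta)u(i)+\alpha+2}{U}.
\end{align*}

\paragraph{Step 1: A condition implied by stability.}
Fix a camp $\Omega$ and a nonempty group $Q\subseteq\Omega$. Let $q=|Q|/|\Omega|$ and $g=f\one_Q/q$, so that $\E g$ is the average of $f$ over $Q$. We claim that
\begin{align}\label{eq:stable}
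\text{if }g\le5,\text{ then }\quad\E g+8\kappa\,\E|g-1|>1.
\end{align}
Otherwise, Lemma~\ref{lem:transfer} and (R2) give a matching $T$ with $u_i(T)\ge2Ug(i)-2$ for each $i\in\Omega$. Since $|Q|/n=q/2$, each $i\in Q$ then has
\begin{align*}
\frac{|Q|}{n}\cdot u_i(T)\ge Uf(i)-1>(1+\delta)u(i)+\alpha.
\end{align*}
So $Q$ would block $W$.

\paragraph{Step 2: The utilities in a camp are nearly equal and nearly fair.}
We show that for each camp,
\begin{align}\label{eq:close}
\text{if }\E f\le1+\kappa,\text{ then }\quad\E|f-1|\le35\kappa\quad\text{and}\quad\E f\ge1-560\kappa^2.
\end{align}
First, let $Q$ be the half of the camp with the lowest values of $f$. Let $f^-$ and $f^+$ be the averages of $f$ over $Q$ and over the other half, and let $f^0=\max_{i\in Q}f(i)$. We have $f^-\le f^0\le f^+\le2\,\E f\le5/2$, so $g=2f\one_Q\le5$. If $f^-<1$, then $\E|g-1|\le2$, and \eqref{eq:stable} gives $f^-\ge1-16\kappa$. This bound is trivial if $f^-\ge1$. It follows that $f^+=2\,\E f-f^-\le1+18\kappa$, and so
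\begin{align*}
\E|f-1|\le\E|f-f^0|+|f^0-1|=\frac{f^+-f^-}{2}+|f^0-1|\le17\kappa+18\kappa=35\kappa.
\end{align*}

Second, let $Q=\{i\in\Omega\colon f(i)\le2\}$. By Markov's inequality $1-q\le35\kappa\le1/2$, so $g=f\one_Q/q\le4$. We have discarded the largest values of $f$, hence $\E g\le\E f$. If $\E g\ge1$, we are done. Otherwise, as $|f-1|>1$ outside $Q$,
\begin{align*}
\E|g-1|\le\E|f\one_Q-1|+\E|g-f\one_Q|\le\E|f-1|+(1-q)\,\E g\le70\kappa.
\end{align*}
Now \eqref{eq:stable} gives $\E f\ge\E g\ge1-560\kappa^2$, which proves \eqref{eq:close}.

In particular, $\E f\ge1-560\kappa^2$ holds in both camps, whether or not $\E f\le1+\kappa$. Since $\E f\le(1+\kappa^2)\,\E u/U+\kappa^2$, both camps satisfy
\begin{align}\label{eq:mean}
\E u\ge U-600\kappa^2U.
\end{align}

\paragraph{Step 3: The outcome wastes little.}
For a camp, let $p_j$ be the number of edges of $W$ in its layers of ring $j$, and let $P=\sum_jp_j$. Let $\xi(i)$ be the utility that voter $i$ gets from the edges of $W$ outside her home rings. By (R1), we can sum \eqref{eq:adm} over the $P$ edges and obtain
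\begin{align}\label{eq:budget}
\E u+\kappa\,\E\xi\le\frac P5.
\end{align}
Let $\zeta$ be the number of rings in which $W$ has fewer than $hL$ edges. The values of $P$ for the two camps sum to at most $thL-\zeta=10U-\zeta$. Adding \eqref{eq:budget} for the two camps and using \eqref{eq:mean}, we get
\begin{align}\label{eq:waste}
\zeta\le6000\kappa^2U\le\frac t4\qquad\text{and, in each camp,}\qquad\E\xi\le1200\kappa U.
\end{align}

\paragraph{Step 4: The contradiction.}
From now on we fix a camp with $P\le5U$. Let
\begin{align*}
d_j=p_j-\frac Pt\qquad\text{and}\qquad Z=\sum_jd_ja_j=\sum_jp_ja_j-\frac P5.
\end{align*}
We estimate $\E|Z|$ in two ways.

By \eqref{eq:mean} and \eqref{eq:budget} we have $5U-3000\kappa^2U\le P\le5U$. Since $5U/t=hL/2$, it follows from \eqref{eq:param} that $|P/t-hL/2|\le1/6$. By Property~A and \eqref{eq:waste}, at least $3t/4$ rings have $|d_j|\ge L/2-1/6\ge L/3$. Thus $\|d\|_2\ge L\sqrt t/4$, and Lemma~\ref{lem:spread} gives
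\begin{align}\label{eq:lower}
\E|Z|\ge\frac{L\sqrt t}{40}.
\end{align}

On the other hand, \eqref{eq:budget} gives $\E u\le U$. Hence $\E f\le1+2\kappa^2\le1+\kappa$, and \eqref{eq:close} applies. As $U-u=U(1-f)+\delta u+\alpha+2$, we obtain
\begin{align*}
\E(U-u)_+\le35\kappa U+2\kappa^2U\le36\kappa U.
\end{align*}
A voter gets at most $p_j$ from a home ring $j$, so $u\le\sum_jp_ja_j+\xi\le Z+U+\xi$. Therefore $(-Z)_+\le(U-u)_++\xi$. Using $\E Z=0$, \eqref{eq:waste} and \eqref{eq:param}, we conclude that
\begin{align*}
\E|Z|=2\,\E(-Z)_+\le2\,(36+1200)\,\kappa U\le\frac{L\sqrt t}{400}.
\end{align*}
This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Constructing Ring Elections}

It remains to choose the edges so that (R1) and (R2) hold. Given $\alpha\ge1$, we fix a multiple $t$ of $5$ with $3\cdot10^{11}\alpha\le t\le4\cdot10^{11}\alpha$. Then $\alpha+2\le10^{-11}t$. In both constructions $a_j$ is the utility vector of some edge of each camp in ring $j$, so each voter has a candidate of utility exactly $1$.

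\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=1$, $L=t$ and $\mu=16t^2$. Each ring is then a cycle, each layer joins two vertices, and all matchings have at most $t^2$ edges. Consider a layer of camp $\Omega$ in ring $j$. For each set $A\subseteq\Omega$ such that $\one_A$ is admissible for ring $j$, we add to this layer an edge approved exactly by $A$. Condition (R1) holds by definition.

To check (R2), take admissible vectors $x_1,\ldots,x_t$, and let $\varepsilon=1/t^2$. We form a matrix with one row for each voter from $\Omega$ and two columns for each layer of $\Omega$. For a layer in ring $j$, the two columns are
\begin{align*}
(1-\varepsilon)\,x_j\,a_j\qquad\text{and}\qquad(1-\varepsilon)\,x_j\,(1-a_j).
\end{align*}
The entries of a real matrix can be rounded up or down to integers so that each row sum and each column sum changes by less than $1$. This is Baranyai's rounding lemma~\cite{Bar}, a consequence of the integrality of flows. After such a rounding, we associate with each layer the set $A$ of voters who have a $1$ in one of its two columns. Zero entries are preserved, so the first column contains only voters who are at home in ring $j$, and the second only voters who are not. Since $|\Omega|\ge16t^2$, we get
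\begin{align*}
\E\one_A+\kappa\,\E\bigl[\one_A(1-a_j)\bigr]\le\frac{1-\varepsilon}{5}+\frac{2+\kappa}{|\Omega|}\le\frac15.
\end{align*}
Thus the layer contains an edge approved exactly by $A$. These edges form a matching $T$, and $u_i(T)$ is the sum of the rounded row $i$. Hence
\begin{align*}
u_i(T)\ge(1-\varepsilon)L\sum_jx_j(i)-1\ge L\sum_jx_j(i)-2.
\end{align*}
We have constructed a ring election. If $\delta\le10^{-22}/\alpha$, then $\delta\le10^{-10}/t$, and Proposition~\ref{prop:empty} applies. So the theorem holds with $\gamma=10^{-22}$.
\end{proof}

In a simple graph, a layer has room for only a limited number of utility vectors. We therefore use wide rings, and we let different layers supply different binary digits of the required vector.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\mu=2$, so that the size $|\Omega|$ of a camp depends only on $t$. Let $v=2^{2|\Omega|+1}$ and $h=v^2+1$. Choose an integer $B$ with $2^B\ge hvt$, and let $L=Bv^2ht$. Every layer is a complete bipartite graph $K_{h,h}$, which we split into $h$ perfect matchings. The resulting graph is simple.

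Fix a camp and a ring $j$. The admissible vectors form a polytope defined by $2|\Omega|+1$ inequalities. Its set of vertices $Y$ therefore has at most $v$ elements, whatever the value of $\kappa$. For each $b\in[B]$, we assign \emph{precision} $b$ to $L/B$ of the layers of this camp in this ring. In a layer of precision $b$, each pair $(y,y')\in Y^2$ gets its own perfect matching. All edges of this matching give the camp the utility vector
\begin{align*}
(1-2^{-b})\,y+2^{-b}\,y'.
\end{align*}
All other utilities in the layer are $0$. Condition (R1) holds by convexity.

To check (R2), let $x_j$ be admissible, and write $Lx_j=\sum_{y\in Y}w_y\,y$ with $w_y\ge0$ and $\sum_yw_y=L$. Choose $y^*\in Y$ with $w_{y^*}\ge L/v$. We pick one perfect matching in each of the $L$ layers, as follows.
\begin{enumerate}
\item For each $y\ne y^*$ and each $b\in[B]$ such that the $b$-th binary digit of $w_y$ after the point is $1$, we use the pair $(y^*,y)$ in a new layer of precision $b$. This takes at most $v\le L/B$ layers of each precision.
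\item For each $y\ne y^*$, we use the pair $(y,y)$ in $\lfloor w_y\rfloor$ further layers. There are enough layers, because $vB+(L-L/v)\le L$.
\item In all remaining layers we use the pair $(y^*,y^*)$.
\end{enumerate}
In the sum of the $L$ chosen vectors, each $y\ne y^*$ has a coefficient between $w_y-2^{-B}$ and $w_y$. The coefficients add up to $L$, so that of $y^*$ is at least $w_{y^*}$. Hence the sum is at least $Lx_j-v2^{-B}$ in every coordinate.

Each chosen matching has $h$ edges. Doing this in all $t$ rings gives a matching $T$ with
\begin{align*}
u_i(T)\ge hL\sum_jx_j(i)-hvt\,2^{-B}\ge hL\sum_jx_j(i)-1.
\end{align*}
Thus (R2) holds, and Proposition~\ref{prop:empty} applies with $\delta=10^{-10}/(hL)$.
\end{proof}

\section{Conclusion}

We have answered the question of Fain, Munagala and Shah about the core under matching constraints. Neither $\alpha=1$ nor any other constant can be guaranteed without a multiplicative loss, even in simple bipartite graphs. When parallel edges are allowed, the optimal additive error is $\Theta(1/\delta)$, and a scaled version of PAV attains it. Cohesive groups, on the other hand, can always be served up to six edges.

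Several questions remain. First, our tight bound uses parallel edges. For simple graphs we proved only that the error is unbounded, and we needed utilities other than $0$ and $1$. Is the error still $\Theta(1/\delta)$ in that case? Second, the best constant in Theorem~\ref{thm:cohesive} lies between $4/3$ and $6$, and our proof gives no polynomial-time algorithm. Finally, it would be interesting to know whether that theorem extends to the intersection of two arbitrary matroids.

\begin{thebibliography}{99}

\bibitem{ABC} R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl, and R.~Ziv. Fair representation by independent sets. In \emph{A Journey Through Discrete Mathematics}. Springer, 2017.

\bibitem{AM} M.~Alishahi and F.~Meunier. Fair splitting of colored paths. \emph{Electronic Journal of Combinatorics}, 24(3), 2017.

\bibitem{Alon} N.~Alon. Problems and results in extremal combinatorics IV. Preprint, 2020.

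\bibitem{JR} H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh. Justified representation in approval-based committee voting. \emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{Bar} Zs.~Baranyai. On the factorization of the complete uniform hypergraph. In \emph{Infinite and Finite Sets}. North-Holland, 1975.

\bibitem{BGS} J.~Bar\'at, A.~Gy\'arf\'as, and G.~N. S\'ark\"ozy. Rainbow matchings in bipartite multigraphs. \emph{Periodica Mathematica Hungarica}, 74, 2017.

\bibitem{BGP} P.~Becker, M.~Greger, and D.~Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.

\bibitem{FMS} B.~Fain, K.~Munagala, and N.~Shah. Fair allocation of indivisible public goods. In \emph{Proceedings of the ACM Conference on Economics and Computation (EC)}, 2018. arXiv:1805.03164.

\bibitem{GRSZ} F.~Grandoni, R.~Ravi, M.~Singh, and R.~Zenklusen. New approaches to multi-objective optimization. \emph{Mathematical Programming}, 146, 2014.

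\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{Lu} X.~Lu, J.~Peters, H.~Aziz, X.~Bei, and W.~Suksompong. Approval-based voting with mixed goods. arXiv:2211.12647, 2022.

\bibitem{MPS} T.~Masa\v{r}\'ik, G.~Pierczy\'nski, and P.~Skowron. A generalised theory of proportionality in collective decision making. arXiv:2307.06077, 2023.

\bibitem{MMS} I.-A. Mavrov, K.~Munagala, and Y.~Shen. Fair multiwinner elections with allocation constraints. arXiv:2305.02868, 2023.

\bibitem{PPS} D.~Peters, G.~Pierczy\'nski, and P.~Skowron. Proportional participatory budgeting with additive utilities. In \emph{Proceedings of NeurIPS}, 2021.

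\bibitem{Sko26a} P.~Skowron. A general theory of proportionality with additive utilities. arXiv:2602.08504, 2026.

\bibitem{Sko26b} P.~Skowron. Core up-to-one for participatory budgeting with additive utilities. arXiv:2609.15928, 2026.

\end{thebibliography}
\end{document}
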